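\documentclass[aps,prd,preprint,floatfix]{revtex4}
\usepackage{amsmath,bm,slashed}
\newcommand{\tb}{\tilde b}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Decays of $\bm{\chi_{bJ}}$ into light bottom squarks at
next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain in closed form the order-$\alpha_s^3$ contributions to the inclusive
rates for $\chi_{bJ}\to\tb\tb^*X$, previously known at order $\alpha_s^2$. The
dependence on the squark mass is exact, and the new terms are expanded in
$m_b/\mg$. The color-singlet and color-octet coefficients are both complete
through first order in this ratio. The color-singlet coefficients are also
given at second order, in terms of one matching constant that depends only on
the heavy spectrum. Color-singlet annihilation into squarks, which disappears
with the gluino at leading order, now survives for all three states. The gluino
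first enters at order $1/\mg$ rather than $1/\mg^2$. For a decoupled gluino and
squark masses of 2 to 4 GeV, the corrections range from about $-20\%$ to $+50\%$
if the recent lattice value of the color-octet matrix element is used.
\end{abstract}

\maketitle

\section{Introduction}

A colored scalar lighter than the bottom quark can be pair produced in
bottomonium decay. Berger and Lee~\cite{BL} computed the rates for
$\chi_{bJ}\to\tb\tb^*$ at order $\alpha_s^2$ in non-relativistic QCD
(NRQCD)~\cite{BBL}, with $\tb$ a light bottom squark. At that order nothing
compensates the scale dependence of the strong coupling or of the color-octet
matrix element. In addition, the color-singlet subprocess
$b\bar b\to gg^*\to g\tb\tb^*$ is absent, although it needs no gluino and
multiplies the larger of the two matrix elements. In this paper we calculate
the next order in $\alpha_s$.

The original motivation was a model with a squark of 2 to 5.5 GeV and a gluino
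of 12 to 16 GeV~\cite{BHKSTW}. That model has been excluded. Data from $e^+e^-$
colliders rule out a bottom squark in this mass range whether it is stable or
decays hadronically~\cite{Janot}, and event shapes require
$\mg>51$~GeV~\cite{KS}. Our results do not change these conclusions. The gluino
bound does make $m_b/\mg$ a natural expansion parameter. The leading term of
the expansion involves neither supersymmetry nor the electric charge, and it
applies to any complex colored scalar.

To our knowledge, bottomonium decays into squarks have been calculated only at
lowest order~\cite{BL,BC}. More is known for quarks. The $\chi_{bJ}$ widths
into massless partons are available at order
$\alpha_s^3$~\cite{Petrelli,Vairo}. For massive quarks, the color-singlet
process $b\bar b\to c\bar cg$ is treated in Refs.~\cite{BCR,BBKL}, and we follow
the matching procedure of Ref.~\cite{BBKL}. The one-loop correction to
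color-octet annihilation into $c\bar c$ is evaluated numerically in
Ref.~\cite{ZC}. An effective theory with a light squark and no gluino is used
for $B$ decays in Ref.~\cite{BBNK}.

Section II contains the factorization formula, the leading-order rates, and the
projectors and integrals that we need. The new contributions are derived in
Sec.~III and collected in Eq.~(\ref{eq:main}). Their size and their limitations
are discussed in Sec.~IV.

\section{Factorization and Leading-Order Rates}

Let $m=m_b$ and $m_{\tb}$ be pole masses, and define
\begin{equation}
M=2m,\quad r=\frac{m_{\tb}^2}{m^2},\quad \beta=\sqrt{1-r},\quad
x=\frac{1-\beta}{1+\beta},\quad L=-\ln x,\quad \ell=\ln\frac{\mu^2}{m^2}.
\end{equation}
The coupling $\alpha_s=\alpha_s(\mu)=g^2/4\pi$ is that of the
$\overline{\rm MS}$ scheme with $n_f=4$ massless flavors. The color factors are
$C_F=4/3$ and $C_A=3$. We keep only strong interactions, and we take all
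superpartners other than $\tb$ to be much heavier than $m$.

As in Refs.~\cite{BL,BBKL}, we assume that NRQCD factorization holds for the
rate summed over all final states that contain the massive pair. At leading
order in the $b$ quark velocity $v$,
\begin{equation}
\Gamma(\chi_{bJ}\to\tb\tb^*X)=\Gamma_o\left[\beta D_J+\frac{\alpha_s}{\pi}E_J
+\rho_8(\Lambda)\left(\beta D_8+\frac{\alpha_s}{\pi}E_8\right)\right],
\label{eq:fact}
\end{equation}
with $\Gamma_o=4\pi\alpha_s^2\mathcal H_1/(3m^4)$ and
$\rho_8=m^2\mathcal H_8/\mathcal H_1$. Here $\mathcal H_1$ and $\mathcal H_8$ are
the matrix elements of $\mathcal O(^3P_J^{(1)})$ and $\mathcal O(^3S_1^{(8)})$.
The latter is defined in the $\overline{\rm MS}$ scheme at the scale $\Lambda$,
and $d\rho_8/d\ln\Lambda=16\alpha_s/(27\pi)$~\cite{BBL}. The leading
coefficients are~\cite{BL}
\begin{align}
D_0&=\frac{8m^2}{27\mathcal D^4}
\left[3\mg\mathcal D\sin2\theta-m(\mathcal D+2\mg^2)\right]^2,&
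D_1&=\frac{16\beta^2m^4\cos^22\theta}{27\mathcal D^2},\nonumber\\
D_2&=\frac{64\beta^4m^8}{135\mathcal D^4},&
D_8&=\frac{\beta^2}{144}\left(3+\frac{2m^2}{\mathcal D}\right)^2,
\label{eq:LO}
\end{align}
where $\mathcal D=\mg^2+m^2\beta^2$ and
$\tb=\sin\theta\,\tb_L+\cos\theta\,\tb_R$. Our task is to find $E_J$ and $E_8$.

\subsection{Projection of the Short-Distance Amplitudes}

We work in Feynman gauge in $d=4-2\epsilon$ dimensions. The $b$ and $\bar b$
have momenta $p\pm q$, and $P=2p$. We expand in $q$ before integrating. NRQCD
loop integrals are then scaleless, and the $b\bar b$ Coulomb singularity does
not appear. For a spin-triplet pair with spin vector $n$, $n\cdot p=0$, we
replace $u\bar v$ by
\begin{equation}
\Pi(n,q)=-\frac1{2m}(\slashed p+\slashed q+m)\slashed n(\slashed p-\slashed q-m),
\qquad \Pi(n,0)=(\slashed p+m)\slashed n .
\end{equation}
The $^3P_0$ state is obtained by differentiating with respect to $n^\alpha$ and
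$q^\beta$ and contracting with
$h^{\alpha\beta}=g^{\alpha\beta}-p^\alpha p^\beta/m^2$. Overall normalizations
cancel because we always divide by a Born rate.

Let the $b\bar b$ pair emit gluons of momenta $l_1=l$ and $l_2=P-l$. The squarks
have momenta $k_1$ and $k_2$, and $\kappa=(k_1-k_2)/2$. We define
$D_b=l^2-2p\cdot l$, $D_s=l^2-2k_1\cdot l$, $\bar D_s=l^2+2k_2\cdot l$, and
$l_\perp^\mu=h^{\mu\nu}l_\nu$. Threshold kinematics implies
\begin{equation}
l_1^2+l_2^2=M^2+2D_b,\qquad M^2l_\perp^2=l_1^2l_2^2-D_b^2,\qquad
2\kappa\cdot l=D_b-D_s ,
\label{eq:kin}
\end{equation}
the last for two-body final states. The basic trace is
\begin{align}
&{\rm Tr}\left[\gamma^\nu(\slashed p-\slashed l+m)\gamma^\mu\Pi(n,0)\right]
=4mX^{\mu\nu}(n),\nonumber\\
&X^{\mu\nu}(n)=g^{\mu\nu}n\cdot l+l_2^\mu n^\nu-n^\mu l_1^\nu .
\label{eq:X}
\end{align}
Absorption of both gluons on the squark line gives the numerator
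$S_{\mu\nu}=(2k_1-l_1)_\mu(l_2-2k_2)_\nu$, and
\begin{equation}
X(n)\cdot S=2n\cdot\kappa\,(M^2+2D_s)-n\cdot l\,[M^2(1+\beta^2)+D_b].
\label{eq:XS}
\end{equation}

\subsection{Loop and Phase-Space Integrals}

All dilogarithms enter through
\begin{align}
K&=\int_0^\beta\!dy\,\frac{\ln(1-y^2)}{1-y^2}
=L\ln2-\frac{L^2}{4}-\frac{\pi^2}{12}-\Li(-x),\nonumber\\
Z&=\int_0^\beta\!dy\,\frac{\ln(1-y^2/\beta^2)}{1-y^2}-K
=\Li(x)+\Li(-x)-L\ln(1-x)-\frac{\pi^2}{12},\nonumber\\
U&=\frac{\pi^2}{2}-\Li(\beta)+\Li(-\beta),\qquad V=3Z+2L\ln\beta .
\end{align}
We write $\int_l=(\mu^2e^{\gamma_E})^\epsilon\int d^dl/(i\pi^{d/2})$ and
$\Delta=1/\epsilon+\ell$. The standard scalar integrals (compare the appendix of
Ref.~\cite{ZC}) have the real parts
\begin{gather}
B_b=\int_l\frac1{l^2D_b}=\Delta+2,\qquad
B_s=\int_l\frac1{l^2D_s}=B_b-\ln r,\nonumber\\
B_g=\int_l\frac1{l_1^2l_2^2}=B_b-2\ln2,\quad
\int_l\frac1{D_bD_s}=B_s-\frac L\beta,\quad
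\int_l\frac1{D_s\bar D_s}=B_s-\beta L,\nonumber\\
C_{bs}=\int_l\frac{M^2}{l^2D_bD_s}=\frac{L\Delta-2K}{\beta},\qquad
C_{ss}=\int_l\frac{M^2}{l^2D_s\bar D_s}=\frac{2K-2U-L\Delta}{\beta},\nonumber\\
C_g=\int_l\frac{M^2}{l_1^2l_2^2D_s}=\frac{2(L\ln2-K)}{\beta},\nonumber\\
\int_l\frac{M^2}{l^2D_b^2}=2\Delta,\qquad
\int_l\frac{M^2}{D_b^2D_s}=-\frac{2L}{\beta}-\frac{2\ln r}{\beta^2}.
\label{eq:loops}
\end{gather}
Contraction with $k_1$ or $\kappa$ gives the vector integrals
\begin{equation}
\int_l\frac{n\cdot l}{l^2D_s}=\frac{B_s-1}{2}\,n\cdot\kappa,\quad
\int_l\frac{M^2\,n\cdot l}{l^2D_bD_s}=\frac{2\ln r}{\beta^2}\,n\cdot\kappa,\quad
\int_l\frac{M^2\,n\cdot l}{l^2D_s\bar D_s}=\frac{2L}{\beta}\,n\cdot\kappa .
\label{eq:vec}
\end{equation}

For a real gluon of momentum $k$ and polarization $e$, let
$z=(k_1+k_2)^2/M^2$ and $u=\sqrt{1-r/z}$. Then
$\Sigma=P\cdot k=M^2(1-z)/2$ and $\sigma_{1,2}=k\cdot k_{1,2}=\Sigma(1\mp y)/2$,
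where $y/u$ is the cosine of the emission angle in the squark-pair frame. All
our integrands are even in $y$, so
\begin{equation}
g^2\frac{d\Phi_3}{\Phi_2}=\frac{\alpha_s}{\pi}\frac{M^2(1-z)}{4\beta}\,dz\,dy,
\qquad r<z<1,\quad 0<y<u .
\label{eq:PS}
\end{equation}
Suppose an integrand tends to $w(y)\,dz\,dy/[\beta(1-z)]$ as $z\to1$. In $d$
dimensions the measure has the extra factor
$[\mu/m(1-z)]^{2\epsilon}(1-y^2/\beta^2)^{-\epsilon}$, and the soft region
$1-z<\delta$ contributes
\begin{equation}
\frac1\beta\int_0^\beta dy\,w(y)
\left[-\frac\Delta2+\ln\delta+\frac12\ln\left(1-\frac{y^2}{\beta^2}\right)\right].
\label{eq:soft}
\end{equation}
The remaining region is integrated by substituting $z=r/(1-u^2)$. With
$L_u=\ln[(1+u)/(1-u)]$, and omitting the $\ln\delta$ terms that cancel against
Eq.~(\ref{eq:soft}), we have
\begin{gather}
\int\! u\,dz=\beta-\frac{rL}{2},\qquad
\int\! zu\,dz=\frac{\beta(2-r)}{4}-\frac{r^2L}{8},\qquad
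\int\!\frac{u\,dz}{z}=L-2\beta,\nonumber\\
\int\!\frac{u\,dz}{1-z}=\beta\ln\frac{4\beta^2}{r}-L,\qquad
\int\! L_u\,dz=\frac{1+\beta^2}{2}L-\beta,\nonumber\\
\int\!\frac{L_u\,dz}{z}=2K-L\ln r,\qquad
\int\!\frac{L_u\,dz}{1-z}=2Z+2L\ln\beta .
\label{eq:hard}
\end{gather}

\section{Decay into Bottom Squarks at Order $\bm{\alpha_s^3}$}

\subsection{Effective Couplings}

The gluino couples to
$\sqrt2\,g\,\tb^\dagger T^a(\cos\theta P_R-\sin\theta P_L)b$. We expand its
propagator as $1/\mg+i\slashed D/\mg^2$ and use the equation of motion of the
$b$ field. The result is
\begin{gather}
\mathcal L_{\rm eff}=-g^2T^a_{ki}T^a_{jl}\left[\frac{\xi}{m}\,\bar b_jb_i\,
\tb_k^*\tb_l+\frac{1}{2\mg^2}\,\bar b_j\gamma^\mu b_i\;
\tb_k^*\,i\overleftrightarrow{D}_{\!\mu}\tb_l\right]+\cdots,
\label{eq:Leff}\\
\xi=\frac{m}{\mg}\sin2\theta-\frac{m^2}{\mg^2},\qquad
T^a_{ki}T^a_{jl}=\frac49\delta_{ji}\delta_{kl}-\frac13T^a_{ji}T^a_{kl}.\nonumber
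\end{gather}
Two kinds of operator are not shown. Parity-odd operators of order $1/\mg^2$ do
not interfere with the parity-even amplitudes in the integrated rate. The
operator $bb\,\tb^*\tb^*/\mg$ changes squark number and must be inserted twice,
in a loop. Neither contributes to the terms of $E_J$ and $E_8$ that we keep.

Equation~(\ref{eq:Leff}) gives $D_0=8\xi^2/3$ and
$D_8=\beta^2[1+2m^2/(3\mg^2)]^2/16$, in agreement with the expansion of
Eq.~(\ref{eq:LO}). The larger value of $D_0$ belongs to $\sin2\theta<0$. (The
discussion in Ref.~\cite{BL} assigns it to the other sign; we follow the
formula given there.)

We also need the $D$-term potential
$\frac16g^2\cos^22\theta\,(\tb^\dagger\tb)^2$ and the chromomagnetic moment
induced by gluino--squark loops. For a fermion of mass $\mg$ and a scalar of
mass $m_\phi$ with chiral couplings $y_{L,R}$, the chirality-flipping part of
the moment is~\cite{Leveille}
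\begin{equation}
F_2=\frac{m\,\mg\,y_Ly_R}{8\pi^2}\int_0^1dt\,
\frac{Q_Ft^2-Q_S\,t(1-t)}{t\mg^2+(1-t)m_\phi^2}.
\end{equation}
Here the charges are $Q_F=C_A/2$ and $Q_S=C_F-C_A/2$, and
$y_Ly_R=\mp g^2\sin2\theta$ for $\tb$ and its heavy partner $\tb_2$,
respectively. At order $1/\mg$, therefore,
\begin{equation}
F_2=-\frac{\alpha_s}{2\pi}\,\xi\left(\frac56-\varphi\right),\qquad
\varphi=\frac16\int_0^1dt\,\frac{t(1+8t)}{t+(1-t)\,m_{\tb_2}^2/\mg^2}.
\label{eq:F2}
\end{equation}

\subsection{Color-Singlet Annihilation through a Virtual Gluon}

The helicity amplitudes for $^3P_J$ annihilation into one real and one virtual
vector boson are known~\cite{KKS,BCR}. In our normalization they give
\begin{equation}
\Gamma(gg^*)=\frac{8\Gamma_o}{9}\frac{N_J(z)}{1-z},\qquad
N_{0,1,2}=\frac{(3-z)^2}{4},\ \frac{z(1+z)}{2},\ \frac{6+3z+z^2}{10}.
\end{equation}
The virtual gluon produces a squark pair with weight
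$\alpha_su^3dz/(24\pi z)$. The octet vector operator in Eq.~(\ref{eq:Leff}) has
the same structure as gluon exchange and replaces the propagator $1/(zM^2)$ by
$1/(zM^2)+1/(6\mg^2)$. The singlet vector operator is excluded by color and
charge conjugation. Thus
\begin{equation}
\frac{d\Gamma_J}{dz}=\Gamma_o\frac{\alpha_s}{27\pi}
\left(1+\frac{2zm^2}{3\mg^2}\right)^2
u^3\left[\frac1{1-z}+\frac{a_J}{z}-b_J\right],
\label{eq:spec}
\end{equation}
with $a_{0,1,2}=\frac94,0,\frac35$ and $b_{0,1,2}=\frac14,\frac12,\frac1{10}$.

The pole at $z=1$ describes a chromoelectric dipole transition followed by
color-octet annihilation. The $d$-dimensional octet Born rate multiplies it in
both QCD and NRQCD. The soft integral carries the polarization average
$(d-2)/(d-1)$, and the region $1-z<\delta$ of $\int dz/(1-z)$ becomes
$-1/(2\epsilon)+\ln(2m\delta/\Lambda)-5/6$. The $\overline{\rm MS}$ counterterm of
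$\mathcal O(^3S_1^{(8)})$ removes the pole~\cite{BBKL}. The rest follows from
\begin{equation}
\int_r^{1-\delta}\frac{u^3dz}{1-z}
=\beta^3\left(\ln\frac{4\beta^2}{r\delta}-\frac83\right)-I_{-1}
\end{equation}
and the moments $I_k=\int_r^1z^ku^3dz$,
\begin{equation}
I_{-1}=L-2\beta-\frac{2\beta^3}{3},\quad
I_0=\beta(1+2r)-\frac{3rL}{2},\quad
I_1=\frac{\beta(2-5r)}{4}+\frac{3r^2L}{8}.
\end{equation}
The contribution to $E_J$ is $[S_J+4m^2S_J'/(3\mg^2)]/27$, where
\begin{align}
S_J&=\beta^3\left(\ln\frac{8m\beta^2}{r\Lambda}-\frac72\right)
+(a_J-1)I_{-1}-b_JI_0,\nonumber\\
S_J'&=\beta^3\left(\ln\frac{8m\beta^2}{r\Lambda}-\frac72\right)
-I_{-1}+(a_J-1)I_0-b_JI_1 .
\label{eq:SJ}
\end{align}

\subsection{Color-Octet Annihilation}
\label{sec:octet}

In this subsection $\mg\to\infty$. After removal of a factor $g^2/2m$, the Born
amplitude is $2n\cdot\kappa\,T^a$. No other structure is possible, so loops
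multiply it by $1+(\alpha_s/4\pi)F$. The quartic squark vertex does not act on a
$P$-wave pair. There are four groups of diagrams.

{\em Two-gluon exchange.} The tensor $X$ is odd under interchange of the gluons.
The two quark-exchange graphs for $b\bar b\to g^*g^*$ therefore combine into the
color structure $f^{abc}$ of the three-gluon graph, and the squark seagull
vertex drops out. The three-gluon vertex contracted with $n$ is $2X+Y$, where
$Y^{\mu\nu}=l_1^\mu n^\nu-n^\mu l_2^\nu$ is the longitudinal part familiar from
the pinch technique~\cite{CP}. By Eq.~(\ref{eq:kin}), the three graphs add up to
\begin{equation}
G=2X+Y+\frac{M^2}{D_b}X=Y+\frac{l_1^2+l_2^2}{D_b}X .
\label{eq:G}
\end{equation}
The two box diagrams and the non-Abelian squark vertex together give
\begin{equation}
F_{(1)}=\frac{C_A}{2}\,\frac1{2n\cdot\kappa}\int_l\frac{G\cdot S}{l_1^2l_2^2D_s}.
\end{equation}
Every term cancels a propagator, so no four-point function occurs. Since
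$Y\cdot S=-D_s(4n\cdot\kappa-2n\cdot l)$, the $Y$ term gives $-2B_g$. The two $X$
terms are equal and follow from Eqs.~(\ref{eq:XS}) and (\ref{eq:vec}). Hence
\begin{equation}
F_{(1)}=C_A\left[C_{bs}+2B_b-\frac{B_s-1}{4}
-\frac{1+\beta^2}{\beta^2}\ln r-B_g\right].
\end{equation}

{\em Abelian squark vertex.} Gluon exchange between the squarks has color factor
$C_F-C_A/2$ and numerator
$2n\cdot(\kappa-l)\,[D_s+\bar D_s-l^2-M^2(1+\beta^2)]$. Its value is
$B_s+1-(1+\beta^2)(C_{ss}-2L/\beta)$. The two seagull graphs have color factor
$C_F-C_A/4$ and sum to $-(3B_s+1)$. The on-shell field renormalization of the
squark vanishes when ultraviolet and infrared poles are identified. Therefore
\begin{align}
F_{(2)}&=\left(C_F-\frac{C_A}{2}\right)f-\frac{C_A}{4}(3B_s+1),\\
f&=\left(\frac{1+\beta^2}{\beta}L-2\right)\Delta-4+2\ln r
+\frac{2(1+\beta^2)}{\beta}(U-K+L).\nonumber
\end{align}

{\em Bottom quark vertex.} The Abelian vertex plus the field renormalization
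$\delta Z_b=2-3B_b$ gives $-8$, corresponding to the vector-current matching
coefficient $1-2C_F\alpha_s/\pi$~\cite{KOPS}. Here it is multiplied by
$C_F-C_A/2$. What remains is $C_A/2$ times the sum of $\delta Z_b$ and the
non-Abelian vertex. For a virtual gluon of polarization $n'$, that vertex has
denominator $l_1^2l_2^2D_b$ and numerator
\begin{equation}
X(n)\cdot[2X(n')+Y(n')]=2(d-2)\,n\cdot l\;n'\cdot l
+2(l_1^2+l_2^2-D_b)\,n\cdot n'.
\end{equation}
Partial fractions based on Eq.~(\ref{eq:kin}) give
\begin{equation}
\int_l\frac{n\cdot l\;n'\cdot l}{l_1^2l_2^2D_b}
=\frac{B_b-1+2B_g}{4(d-1)}\,n\cdot n',
\end{equation}
so the vertex equals $(13B_b-4B_g-2)/3$, and
\begin{equation}
F_{(3)}=-8C_F+4C_A+\frac{2C_A}{3}(B_b-B_g+1).
\end{equation}

{\em Vacuum polarization.} We subtract the $b$ and squark loops at zero momentum.
The standard one-loop self-energy and the coupling counterterm give
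\begin{align}
F_{(4)}={}&C_A\left(\frac53B_g+\frac19-\frac{11}{3\epsilon}\right)+F_m,\nonumber\\
F_m={}&-n_f\left(\frac23\ln\frac{\mu^2}{M^2}+\frac{10}{9}\right)-\frac{16}{9}
+\frac16\left(\beta^3L-2\beta^2-\frac23\right).
\end{align}

The integral $B_g$ cancels in the sum of the four groups. This is required,
because Eq.~(\ref{eq:G}) vanishes for physical gluons and there can be no
two-gluon cut. We find
\begin{align}
F&=C_F(f-8)+C_A\left(4+F_A-\frac f2\right)+F_m,\nonumber\\
F_A&=\left(\frac L\beta-2\right)\Delta-\frac{2K}{\beta}-\frac{\ln r}{\beta^2}
+\frac{37}{9}+\frac{11}{3}\ell .
\label{eq:F}
\end{align}

We turn to the emission of a real gluon of color $c$. Radiation from the squarks
and the seagull vertex gives the first two terms below. Equation~(\ref{eq:G})
with $l_1=k$ gives the third:
\begin{align}
\frac{\mathcal M}{g}={}&T^cT^a\left[\frac{2k_1\!\cdot e\;k_2\!\cdot n}{\sigma_1}
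+n\cdot e\right]
+T^aT^c\left[\frac{2k_2\!\cdot e\;k_1\!\cdot n}{\sigma_2}+n\cdot e\right]\nonumber\\
&+\frac{[T^c,T^a]}{\Sigma}\left[2k_2\!\cdot e\;k_1\!\cdot n
-2k_1\!\cdot e\;k_2\!\cdot n-(\sigma_1-\sigma_2)\,n\cdot e\right].
\end{align}
Collecting terms, we obtain
\begin{equation}
\mathcal M=2g\,\frac{\sigma_2T^cT^a+\sigma_1T^aT^c}{\Sigma}\,\mathcal A,\qquad
\mathcal A=\frac{k_1\!\cdot e\;k_2\!\cdot n}{\sigma_1}
+\frac{k_2\!\cdot e\;k_1\!\cdot n}{\sigma_2}+n\cdot e .
\label{eq:real}
\end{equation}
This is an instance of the factorization of four-point gauge amplitudes found in
Ref.~\cite{GHL}. The color sum relative to the Born term is
$C_F-C_A\sigma_1\sigma_2/\Sigma^2$, and
\begin{equation}
\sum|\mathcal A|^2=m^2\beta^2W+2,\qquad
W=-\left(\frac{k_1}{\sigma_1}-\frac{k_2}{\sigma_2}\right)^2
=\frac{16z(u^2-y^2)}{M^2(1-z)^2(1-y^2)^2}.
\end{equation}
In units of $\alpha_s/\pi$ times the Born rate, the real correction is
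\begin{equation}
\int\frac{dz\,dy}{\beta}\left[C_F-C_A\frac{1-y^2}{4}\right]
\left[\frac{4z(u^2-y^2)}{(1-z)(1-y^2)^2}+\frac{2(1-z)}{\beta^2}\right].
\end{equation}
We write it as $C_F(R_W+R_c)-C_AR_A$, where $R_W$ and $R_c$ come from the two
terms in the second bracket. Equations~(\ref{eq:soft}) and (\ref{eq:hard}) give
\begin{align}
R_W={}&\left(1-\frac{1+\beta^2}{2\beta}L\right)\Delta
+\frac{1+\beta^2}{\beta}(V+K)+\frac L\beta+4-2\ln\frac{8\beta^2}{r},\nonumber\\
R_c={}&\frac{2+r}{2\beta^2}-\frac{r(4-r)L}{4\beta^3},\nonumber\\
R_A={}&-\left(1-\frac{rL}{2\beta}\right)\frac\Delta2-\frac{r}{2\beta}(V+K)
-\frac{1+\beta^2}{2\beta}L-2+\ln\frac{8\beta^2}{r}\nonumber\\
&+\frac{2-5r}{12\beta^2}+\frac{r^2L}{8\beta^3}.
\end{align}
The poles cancel against those of $F/2$, separately for each color factor. The
total relative correction is $(\alpha_s/\pi)h_8$, with
\begin{align}
h_8={}&C_F(\eta-4)+C_A\eta_A-\frac{5n_f+8}{9}
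+\frac1{12}\left(\beta^3L-2\beta^2-\frac23\right)
+\frac{33-2n_f}{6}\ln\frac{\mu^2}{M^2},\label{eq:h8}\\
\eta={}&\frac{1+\beta^2}{\beta}(U+V)+3\ln\frac r4-4\ln\beta
+\frac{3(1+\beta^2)}{2\beta^2}+\frac{5\beta^4+10\beta^2-3}{4\beta^3}L,
\label{eq:eta}\\
\eta_A={}&\frac{rV-(1+\beta^2)U}{2\beta}+\frac{239}{36}+\frac23\ln2-2\ln\beta
+\frac{1-2r\ln r}{4\beta^2}-\frac{r^2L}{8\beta^3}.\label{eq:etaA}
\end{align}
Here $\eta=f/2+R_W+R_c$, and $\eta_A=2+F_A/2-f/4-R_A$ evaluated at $\mu=M$.

\subsection{Interference of Gluon and Gluino Exchange}

At tree level the scalar operator in Eq.~(\ref{eq:Leff}) acts only in the $^3P_0$
channel, and gluon exchange only in the $^3S_1^{(8)}$ channel. They first
interfere at order $\alpha_s^3$.

{\em Color singlet.} Charge conjugation forbids a color-singlet $^3P_J$ pair to
emit one gluon and annihilate through $\bar bT^ab$. Only the operator
$\bar bb\,\tb^\dagger\tb$ contributes, and only for $J=0$. The $^3P_0$ projection
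turns $\Pi$ into $d-1$ times the unit matrix, so the tree amplitude is
$\mathcal M_0=-4(d-1)C_Fg^2\xi\,\delta_{kl}/m$.

In the two-gluon vertex, the derivative with respect to $q$ acts on the
projector and on the numerator and denominator of the quark propagator. The
three terms are $4m(d-1)g^{\mu\nu}/D_b$,
$4m[2h^{\mu\nu}-(d-1)g^{\mu\nu}]/D_b$, and $8mX^{\mu\nu}(l_\perp)/D_b^2$. With the
crossed graph, the vertex is $-8img^2\delta^{bc}t^{\mu\nu}$, where
\begin{equation}
t^{\mu\nu}=\frac{h^{\mu\nu}}{D_b}+\frac{X^{\mu\nu}(l_\perp)}{D_b^2},
\qquad l_{1\mu}t^{\mu\nu}=0 .
\end{equation}
The one-loop amplitude for $^3P_0\to g^*g^*\to\tb\tb^*$ is then
\begin{equation}
\frac{\mathcal M_{gg}}{\mathcal M_0}=-\frac{\alpha_s}{4\pi}
\frac{\mathcal I}{2(d-1)\xi},\qquad
\mathcal I=\int_l\frac{M^2}{l_1^2l_2^2}\,
t^{\mu\nu}\left(\frac{S_{\mu\nu}}{D_s}-g_{\mu\nu}\right).
\end{equation}
We use Eqs.~(\ref{eq:kin}) and (\ref{eq:XS}), together with
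$h\cdot S=l_\perp^2-M^2\beta^2-2(D_b-D_s)$. Apart from a term odd in
$\kappa\cdot l$ that integrates to zero, the contraction is
\begin{equation}
\frac{r}{D_s}\left(\frac{M^2}{D_b}-1\right)
-\frac{(1+\beta^2)\,l_1^2l_2^2}{D_b^2D_s}+\frac{3-d}{D_b}-\frac{M^2}{D_b^2}
-\frac{d-2}{M^2}\left(\frac{l_1^2l_2^2}{D_b^2}-1\right).
\end{equation}
After partial fractions, the first term gives $r(2C_{bs}-3C_g)$ and the last
three give $4-4\Delta$. Hence
\begin{equation}
{\rm Re}\,\mathcal I=-4\left(1-\frac{rL}{2\beta}\right)\Delta+4
+\frac{2r}{\beta}(K-3L\ln2)
+2(1+\beta^2)\left(\frac L\beta+\frac{\ln r}{\beta^2}\right).
\end{equation}

For real emission we choose $e\cdot P=0$, so that
$e_\mu t^{\mu\nu}=-e^\nu(3-z)/[M^2(1-z)]$. The sum of final-state radiation and
$gg^*$ annihilation is
\begin{equation}
\frac{\mathcal M}{\mathcal M_0}=-2gT^c\,e\cdot\kappa\left[
\frac{\Sigma}{2\sigma_1\sigma_2}+\frac{3-z}{2(d-1)C_F\xi M^2z(1-z)}\right],
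\label{eq:real0}
\end{equation}
and $\sum_e(2e\cdot\kappa)^2=zM^2(u^2-y^2)$. The square of the second term
reproduces Eq.~(\ref{eq:spec}) for $J=0$ and $\mg\to\infty$. Relative to the
Born rate, the cross term is $\alpha_sR_0/[\pi(d-1)\xi]$, where
\begin{align}
R_0={}&\int\frac{dz\,dy}{\beta}\,\frac{3-z}{1-z}\,\frac{u^2-y^2}{1-y^2}\nonumber\\
={}&-\left(1-\frac{rL}{2\beta}\right)\Delta-1+2\ln\frac{8\beta^2}{r}
-\frac{4+r}{2\beta}L-\frac r\beta\left(V+4K-\frac32L\ln r\right).
\end{align}
The poles cancel in $g_0=R_0-{\rm Re}\,\mathcal I/4$. Multiplying by
$\beta D_0=8\beta\xi^2/3$, we obtain the contribution $8\beta\xi g_0/9$ to $E_0$,
with
\begin{equation}
g_0=-2+2\ln\frac{8\beta^2}{r}-\frac{3L}{\beta}-\frac{1+\beta^2}{2\beta^2}\ln r
-\frac r\beta\left[V+\frac92K-\frac32L\ln(2r)\right].
\label{eq:g0}
\end{equation}

{\em Color octet.} A $^3S_1^{(8)}$ pair must emit a gluon before the scalar
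operator can annihilate it. Emission from the $b$ and from the $\bar b$ give the
same trace. In the normalization of Sec.~\ref{sec:octet}, the amplitude for a
gluon of momentum $l$ is
\begin{equation}
\mathcal M^\mu=\frac{8g\xi}{D_b}\,\Omega^{ca}
\left(p\cdot l\;n^\mu-n\cdot l\;p^\mu\right),\qquad
\Omega^{ca}=T^e\{T^c,T^a\}T^e ,
\label{eq:M5}
\end{equation}
and $T^c\Omega^{ca}=\Omega^{ca}T^c=\frac{11}{36}T^a$. Absorption of this gluon on
either squark adds to $F$ the finite term
\begin{equation}
-\frac{22\xi}{9}\int_l\frac{2p\cdot l-2m^2\,n\cdot l/n\cdot\kappa}{l^2D_bD_s}
=\frac{22\xi}{9}\left(\frac L\beta+\frac{\ln r}{\beta^2}\right).
\end{equation}
For a real gluon, Eq.~(\ref{eq:M5}) reduces to $-4g\xi\,\Omega^{ca}\,n\cdot e$.
Its interference with Eq.~(\ref{eq:real}), in units of $\alpha_s/\pi$ times the
Born rate, is
\begin{equation}
-\frac{22\xi}{9\beta^3}\int dz\,dy\left[1-z+z\frac{u^2-y^2}{1-y^2}\right]
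=-\frac{22\xi}{9\beta^3}\int dz\left(u-\frac{rL_u}{2}\right).
\end{equation}
Finally, the moment in Eq.~(\ref{eq:F2}) multiplies the threshold amplitude by
$1+F_2$. The three effects add up to $(\alpha_s/\pi)\,\xi g_8$ times the Born
rate, with
\begin{equation}
g_8=\frac{11}{9}\left[\frac{3-\beta^4}{2\beta^3}L
+\frac{\ln r-3+\beta^2}{\beta^2}\right]-\frac56+\varphi .
\label{eq:g8}
\end{equation}

\subsection{Correction to Gluino Exchange in $\bm{\chi_{b0}}$ Decay}

The only color-singlet term of order $\alpha_s^3/\mg^2$ still missing is the
correction to $|\mathcal M_0|^2$. We write the $\overline{\rm MS}$ coefficient of
$\bar bb\,\tb^\dagger\tb$ at the scale $\mg$ as
\begin{equation}
-\frac{16\pi\xi}{9m}\,\bar\alpha_s(\mg)\left(1+c\,\frac{\alpha_s}{\pi}\right),
\label{eq:c}
\end{equation}
where $\bar\alpha_s$ runs with five quarks and the squark. The constant $c$
comes from momenta of order $\mg$ and above. It depends on $\theta$ and the
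heavy masses but not on $m$ or $m_{\tb}$, and we leave it as a parameter. With
$\ell_g=\ln(\mg^2/m^2)$,
\begin{equation}
\frac{\bar\alpha_s(\mg)}{\alpha_s(\mu)}=1+\frac{\alpha_s}{\pi}
\left[\frac{25}{12}(\ell-\ell_g)+\frac{\ell_g}{6}+\frac{\ell_g-\ln r}{24}\right].
\end{equation}

Color and charge conjugation forbid one-gluon exchange between the $b$ and
squark lines, so the two scalar densities are corrected separately. We give the
corrections to the rate in units of $\alpha_s/\pi$, with the operator
renormalized at $\mg$.

The product of the running mass and $\bar bb$ matches onto NRQCD with
coefficient $m[1-C_F\alpha_s/(2\pi)]$~\cite{KOPS}. The ratio of pole to running
mass is $1+C_F(\alpha_s/\pi)(1+3\ell_g/4)$. The $b$ line therefore contributes
$C_F(1+3\ell_g/2)$.

The squark line has the gluonic correction known from Higgs decay into
squarks~\cite{ADHJ}. In our notation it is
$C_F[B_s+\beta L-(1+\beta^2)C_{ss}-3/\epsilon]/2+C_FR_W$ at $\mu=\mg$. The term
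$R_W$ comes from the square of the first term in Eq.~(\ref{eq:real0}).
Rescattering through the quartic vertex adds
$-\frac23\cos^22\theta\,(2+\ell_g-\ln r-\beta L)$.

The complete relative correction is $(\alpha_s/\pi)h_0$, with
\begin{align}
h_0={}&\frac43\left[\frac{1+\beta^2}{\beta}(U+V)+\frac{2+\beta^2}{2\beta}L
+6-6\ln2+\frac32\ln r-4\ln\beta\right]\nonumber\\
&-\frac23\cos^22\theta\,(2+\ell_g-\ln r-\beta L)
+\frac{25}{6}\ell+\frac{\ell_g}{4}-\frac{\ln r}{12}+2c .
\label{eq:h0}
\end{align}

\subsection{Decay Rates}

The order-$\alpha_s^3$ coefficients in Eq.~(\ref{eq:fact}) are
\begin{subequations}
\label{eq:main}
\begin{align}
E_J&=\frac1{27}\left(S_J+\frac{4m^2}{3\mg^2}S_J'\right)
+\delta_{J0}\,\frac{8\beta}{9}\left(\xi g_0+3\xi^2h_0\right)
+O\!\left(\frac{m^3}{\mg^3}\right),\\
E_8&=\frac{\beta^3}{16}\left(h_8+\xi g_8\right)+O\!\left(\frac{m^2}{\mg^2}\right).
\end{align}
\end{subequations}
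The functions are given in Eqs.~(\ref{eq:SJ}), (\ref{eq:h8}), (\ref{eq:g0}),
(\ref{eq:g8}), and (\ref{eq:h0}). The remainders may contain logarithms, and in
them the other heavy masses are counted as being of order $\mg$.

The limit $\mg\to\infty$ extends to a complex scalar in any color representation,
with index $T_R$ and Casimir $C_R$. One multiplies the rate by $2T_R$ and, in
Eq.~(\ref{eq:h8}), replaces $C_F\eta$ by $C_R\eta$ and $1/12$ by $T_R/6$.

Besides the cancellation of poles, the calculation passes four checks.

(i) The rate is independent of $\mu$ and $\Lambda$ to the order computed. In
particular, $dE_J/d\ln\Lambda=-\frac{16}{27}\beta D_8$, including the term of
order $m^2/\mg^2$.

(ii) Equation~(\ref{eq:eta}) is Schwinger's correction to scalar pair production
by a vector current~\cite{Schwinger}.

(iii) The same steps reproduce the known results for a massless quark. Set
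$\mu=M$. In the octet channel, Eq.~(\ref{eq:G}) now gives
$F_{(1)}=C_A(C_{bs}+B_b/2-\ln2-B_g)$ with $C_{bs}=-1/\epsilon^2+\pi^2/12$, and
\begin{gather}
F_A=-\frac1{\epsilon^2}-\frac{5}{2\epsilon}+\frac{\pi^2}{12}+\frac{28}{9}
+\frac43\ln2,\nonumber\\
f=-\frac2{\epsilon^2}-\frac3\epsilon-8+\frac{7\pi^2}{6},\qquad
R_A=-\frac1{2\epsilon}-\frac{11}{6}.
\end{gather}
Then $2+F_A/2-f/4-R_A=\frac{133}{18}+\frac23\ln2-\frac{\pi^2}{4}$, which is the
published coefficient of $C_A$ [Eq.~(A.12) of Ref.~\cite{Vairo}]. In the singlet
channel we replace $u^3$ by $2u(3-u^2)$ and add the virtual quark loop. The
constant that accompanies $\ln(2m/\Lambda)$ is then $-\frac53a_J-b_J-\frac56$. Its
values $-\frac{29}{6}$, $-\frac43$, and $-\frac{29}{15}$ agree with
Refs.~\cite{Petrelli,Vairo}.

(iv) The functions $h_8$, $h_0$, $g_8$, and $g_0$ are finite as $m_{\tb}\to0$. For
example, $\eta_A\to\frac{62}{9}+\frac23\ln2-\frac{\pi^2}{4}$ and $g_0\to-2$. Only
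$S_0$ and $S_2$ retain a mass logarithm, which describes the splitting of a gluon
in $\chi_{b0,2}\to gg$. As $\beta\to0$ we find $h_0\to C_F\pi^2/(2\beta)$ and
$h_8\to(C_F-C_A/2)\pi^2/(2\beta)$, the Coulomb terms of a singlet and an octet
pair.

\section{Predictions and Discussion}

Table~\ref{tab} lists values obtained by substitution in the formulas above. For
comparison with Ref.~\cite{BL} we take $m=4.75$~GeV, $\alpha_s=0.2$, and
$\sin^2\theta=1/6$, and we set $\mu=\Lambda=m$. Reference~\cite{BL} used
$\rho_8\simeq0.05$. A recent quenched lattice calculation of the chromoelectric
correlator finds $\mathcal E_3(m_b)=4.8\pm0.6$~\cite{Brambilla}, which corresponds
to $\rho_8=\mathcal E_3/27\simeq0.18$. We adopt the newer value.

\begin{table}
\caption{Coefficient functions at $\mu=\Lambda=m$, and the ratios
$\mathcal K_J$ of Eq.~(\ref{eq:K}) for $\rho_8=0.18$. The column $h_0-2c$ is for
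$\mg=12$~GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
$\beta$&$m_{\tb}$ (GeV)&$S_0$&$S_1$&$S_2$&$h_8$&$g_0$&$g_8-\varphi$&$h_0-2c$
&$\mathcal K_0$&$\mathcal K_1$&$\mathcal K_2$\\ \hline
0.9&2.07&$0.74$&$-0.84$&$-0.28$&4.50&$-2.40$&$-0.86$&6.3&1.50&1.05&1.21\\
0.8&2.85&$-0.16$&$-0.78$&$-0.55$&4.53&$-2.11$&$-0.50$&7.5&1.22&0.97&1.06\\
0.6&3.80&$-0.39$&$-0.49$&$-0.45$&4.59&$-1.26$&$-0.05$&10.7&0.92&0.82&0.85
\end{tabular}
\end{ruledtabular}
\end{table}

For a decoupled gluino, the leading-order rate is $\Gamma_o\rho_8\beta^3/16$ for
all three states. The new terms multiply it by
\begin{equation}
\mathcal K_J=1+\frac{\alpha_s}{\pi}\left[h_8+\frac{16\,S_J}{27\beta^3\rho_8}\right].
\label{eq:K}
\end{equation}
The octet correction is close to $+29\%$ at all three masses. The singlet term
is enhanced by $1/\rho_8$ and makes the rates unequal. With the older value
$\rho_8=0.05$ it is as large as the leading term. In that case
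$\mathcal K_{0,1,2}=2.06$, $0.42$, and $0.99$ at $m_{\tb}=2.07$~GeV, and all three
are negative at $m_{\tb}=3.8$~GeV. The leading-order octet estimate is thus
unreliable for so small a matrix element.

The approach to the decoupling limit also changes. Equation~(\ref{eq:LO})
contains no term linear in $1/\mg$, whereas Eq.~(\ref{eq:main}) contains one for
every $J$, with a sign that follows that of $\sin2\theta$. In $\chi_{b0}$ decay,
the ratio of the linear singlet term to the leading-order singlet term is
$\alpha_sg_0/(3\pi\xi)$. For $m_{\tb}\simeq2$~GeV its magnitude exceeds unity once
$\mg$ is above about 70~GeV. For such masses the largest gluino effect is one
that is absent at leading order.

The largest effect found in Ref.~\cite{BL}, an increase of 33\% in the
$\chi_{b0}$ width, occurs for $m_{\tb}\simeq2$~GeV and $\mg=12$~GeV, where
$\xi=-0.45$. There the terms $h_0$ and $g_0$ multiply the leading singlet rate by
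about $1.5+0.13c$. This figure is only indicative, because the expansion
converges slowly for so light a gluino: $8\xi^2/3=0.54$, whereas the unexpanded
$D_0$ is $0.41$.

Our results have three limitations. First, we have not calculated the constant
$c$, which requires the heavy spectrum to be specified, or the term of order
$m^2/\mg^2$ in $E_8$. Neither affects the rates through first order in $m/\mg$.
Second, corrections of relative order $v^2$ are omitted. Third, fixed-order
perturbation theory fails near the squark threshold, where $\beta\sim\alpha_s$ or
$m\beta^2$ is comparable to $mv^2$ or $\Lambda_{\rm QCD}$.

Equation~(\ref{eq:fact}) refers to final states that contain squarks. The total
hadronic width is also shifted by virtual squarks. For $\mg\to\infty$ the only
such term at order $\alpha_s^3$ is the squark loop in $b\bar b\to g^*\to q\bar q$,
which adds
\begin{equation}
\Gamma_o\,\rho_8\,\frac{n_f\alpha_s}{48\pi}\left(\beta^3L-2\beta^2-\frac23\right).
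\end{equation}
In that limit, this term and Eq.~(\ref{eq:main}) give the complete
order-$\alpha_s^3$ effect of a light color-triplet scalar on the hadronic widths
of the $\chi_{bJ}$ states.

\end{document}
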